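\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title{Normal BGG Solutions and Taylor's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  \v Cap, Gover and Hammerl proved that a normal solution of a first
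  BGG operator on a parabolic geometry has polynomial coefficients in
  normal frames and normal coordinates, of degree bounded by the length
  of the grading of the underlying representation. We give a simpler
  proof, in which the equation for a parallel tractor is differentiated
  rather than solved. Along each flow line that defines the normal
  chart, a higher derivative of the solution vanishes, so Taylor's
  formula has no remainder. This vanishing turns out to characterise
  polynomiality for sections of any natural vector bundle. As an
  application, we show that on projective densities all first BGG
  solutions are polynomial, whether or not they are normal.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

The Killing fields of Euclidean space have affine components, and in
dimension at least three its conformal Killing fields have quadratic
ones. The two equations involved belong to the family of first BGG
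equations \cite{CSS,CD}, which associates an overdetermined linear
system to each parabolic geometry of type $(G,P)$ and each irreducible
representation $\bV$ of $G$. Every parallel section of the tractor
bundle determined by $\bV$ projects to a solution of this system.
Following \cite{Leitner}, solutions arising in this way are called
normal.

\v Cap, Gover and Hammerl discovered that normal solutions remain
polynomial in the presence of curvature, provided that one uses the
right frames and coordinates. They treated projective structures in
\cite{CGH-projective} and all parabolic geometries in \cite{CGH}. The
main theorem of the latter article states that if
$\bV=\bV_0\oplus\dots\oplus\bV_N$ is the natural grading, then the
coefficients of a normal solution in a normal frame are polynomials of
degree at most $N$ in normal coordinates. Its proof first determines
the whole parallel tractor, by solving a linear system of ordinary
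differential equations with the exponential map. The exponential series
is then truncated, and the result is passed to the quotient bundle by
means of adapted frames. The comparison lemma of \cite{CGH-holonomy}
obtains the same exponential formula from horizontal curves in an
extended principal bundle. Later applications, such as
\cite{CSlS,GZ}, rest on this formula, and we know of no proof in this
generality that avoids it.

The aim of this article is to give such a proof, see Theorem
\ref{thm:main}. View a normal solution as a function $a$ on the Cartan
bundle, and let $\tilde X$ be the constant vector field generated by an
element $X$ of the negative part $\fg_-$ of the Lie algebra. The
definitions give $\tilde X^{N+1}a=0$ in one line, and Taylor's formula
turns this identity into the theorem. There is no differential equation
to solve and no uniqueness theorem to invoke. The exponential map, the
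extended bundle and the adapted frames are not needed either.

The proof in \cite{CGH} is already short, so the saving is a modest
one. We share with it the idea of working along the flow lines of the
fields $\tilde X$, and the use of the nilpotency of $X$ on $\bV$. What
changes is the intermediate statement: the formula for the parallel
tractor is replaced by an identity for the solution alone, which is
equivalent to the theorem by Proposition \ref{prop:converse}. The tool
we use is classical. Taylor's formula along left invariant vector
fields can be found in Chapter II of \cite{Helgason}, and expansions
along constant vector fields of Cartan geometries are used in
\cite{Melnick}. For functions on Lie groups, the relation between
polynomiality and annihilation by powers of invariant vector fields is
studied in \cite{AL}.

Section \ref{2} recalls the definitions and proves the theorem, without
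using any result of the articles mentioned above. It then recovers the
explicit polynomials and their comparison with the homogeneous model.
In Section \ref{3} we apply the same reasoning to solutions which need
not be normal.

\section{Normal BGG solutions}\label{2}

Sections \ref{2.1}--\ref{2.3} fix the setting, which is that of
\cite{CGH}. Background can be found in \cite{CS}.

\subsection{Graded Lie algebras and graded representations}\label{2.1}
Let $G$ be a Lie group whose Lie algebra is semisimple and carries a
$|k|$--grading $\fg=\fg_{-k}\oplus\dots\oplus\fg_k$. Put
$\fg_-=\bigoplus_{i<0}\fg_i$ and $\fp=\bigoplus_{i\geq 0}\fg_i$, and
let $P\subset G$ be a parabolic subgroup with Lie algebra $\fp$. A
complex Lie algebra will be regarded as a real one.

Let $\bV$ be a finite dimensional representation of $G$, and write
$\rho$ for the action of $\fg$. The natural grading
$\bV=\bV_0\oplus\dots\oplus\bV_N$ satisfies
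$\rho(\fg_i)\bV_j\subset\bV_{i+j}$, where $\bV_j=0$ for $j<0$ and for
$j>N$. Each application of an element of $\fg_-$ lowers degrees by at
least one, so
\begin{equation}\label{nil}
  \rho(X)^{N+1}=0\qquad\text{for all }X\in\fg_-.
\end{equation}
The subspace $\bV^1=\bV_1\oplus\dots\oplus\bV_N$ is $P$--invariant, and
we denote the quotient map by $\pi:\bV\to\bH_0=\bV/\bV^1$.

\subsection{Parabolic geometries and normal solutions}\label{2.2}
A parabolic geometry of type $(G,P)$ consists of a principal
$P$--bundle $p:\cG\to M$ and a Cartan connection
$\omega\in\Omega^1(\cG,\fg)$. Since $\omega$ is a linear isomorphism on
each tangent space, any $X\in\fg$ determines a \textit{constant vector
field} $\tilde X=\omega^{-1}(X)$ on $\cG$, which depends linearly on
$X$. We write $\tilde X^\ell a$ for the result of differentiating a
function $a$ on $\cG$ $\ell$ times along $\tilde X$.

For a representation $\bW$ of $P$, we write the points of the natural
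bundle $\cG\times_P\bW$ as $[u,w]$. Sections $\alpha$ of this bundle
correspond to $P$--equivariant functions $a:\cG\to\bW$ by
$\alpha(p(u))=[u,a(u)]$. The representations $\bV$ and $\bH_0$ give
the \textit{tractor bundle} $\cV M$ and its quotient $\cH_0M$, and
$\pi$ induces a bundle map $\Pi:\cV M\to\cH_0M$.

If $s\in\Gamma(\cV M)$ corresponds to $f:\cG\to\bV$, then the
\textit{tractor connection} is given by
$$
\nabla_\xi s=[u,(\tilde Xf)(u)+\rho(X)f(u)]
\qquad\text{for }\xi=T_up(\tilde X(u)).
$$
To say that $s$ is parallel therefore means that
\begin{equation}\label{par}
  \tilde Xf=-\rho(X)f\qquad\text{for all }X\in\fg.
\end{equation}

\begin{definition}
  A \textit{normal solution} of the first BGG operator determined by
  $\bV$ is a section of $\cH_0M$ of the form $\Pi(s)$, where
  $s\in\Gamma(\cV M)$ is parallel.
\end{definition}

Such sections do lie in the kernel of the first BGG operator
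\cite{CSS}, but the operator itself plays no role before Section
\ref{3}.

\subsection{Normal coordinates and normal frames}\label{2.3}
Fix $u_0\in\cG$ and put $\Phi(X)=\Fl^{\tilde X}_1(u_0)$ for those
$X\in\fg_-$ for which the flow line exists up to time one. As
$\fg=\fg_-\oplus\fp$, the map $\varphi=p\circ\Phi$ has invertible
derivative at zero. Let $B\subset\fg_-$ be any open neighbourhood of
zero which $\varphi$ maps diffeomorphically onto an open subset
$U\subset M$.

\begin{definition}
  (1) Given a basis $X_1,\dots,X_n$ of $\fg_-$, the \textit{normal
  coordinates} of the point $\varphi(\sum_ix_iX_i)\in U$ are
  $x_1,\dots,x_n$.

  (2) The \textit{normal section} determined by $u_0$ is
  $\sigma=\Phi\circ\varphi^{-1}:U\to\cG$. A \textit{normal frame} of
  $\cG\times_P\bW$ consists of the sections $[\sigma,w]$, with $w$
  running through a basis of $\bW$.
\end{definition}

A section with equivariant function $a$ takes the value
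$[\Phi(X),a(\Phi(X))]$ at $\varphi(X)$. Its coefficients in a normal
frame, as functions of the normal coordinates, are thus the components
of $a\circ\Phi$.

\subsection{The polynomiality theorem}\label{2.4}
We can now prove the main result of \cite{CGH}.

\begin{theorem}[\v Cap--Gover--Hammerl]\label{thm:main}
  Consider a parabolic geometry $(p:\cG\to M,\omega)$ of type $(G,P)$
  and a representation $\bV=\bV_0\oplus\dots\oplus\bV_N$ of $G$ with
  its natural grading. Let $\alpha\in\Gamma(\cH_0M)$ be a normal
  solution of the corresponding first BGG operator. For every
  $u_0\in\cG$, the coefficients of $\alpha$ in any normal frame
  determined by $u_0$ are polynomials of degree at most $N$ in the
  normal coordinates determined by $u_0$.
\end{theorem}

\begin{proof}
  The section $\alpha$ corresponds to $a=\pi\circ f$, where $f$
  satisfies \eqref{par}. For $X\in\fg_-$, the constant linear maps
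  $\pi$ and $\rho(X)$ commute with differentiation, so \eqref{par} and
  \eqref{nil} give
  \begin{equation}\label{key}
    \tilde X^{N+1}a=\pi\big((-\rho(X))^{N+1}f\big)=0.
  \end{equation}
  For $X\in B$, Taylor's formula of order $N$ along the flow line of
  $\tilde X$ from $u_0$ to $\Phi(X)$ therefore has no remainder:
  \begin{equation}\label{taylor}
    a(\Phi(X))=\sum_{\ell=0}^N\frac1{\ell!}(\tilde X^\ell a)(u_0).
  \end{equation}
  Since $\tilde X=\sum_ix_i\tilde X_i$ for $X=\sum_ix_iX_i$, the
  $\ell$th summand is a homogeneous polynomial of degree $\ell$ in
  $x_1,\dots,x_n$.
\end{proof}

\begin{remark}
  The version of Taylor's formula used here is the one for functions of
  a single variable. It is applied to
  $t\mapsto a(\Fl^{\tilde X}_t(u_0))$ on $[0,1]$, whose $\ell$th
  derivative is $(\tilde X^\ell a)(\Fl^{\tilde X}_t(u_0))$ by the
  definition of a flow. Hence \eqref{taylor} holds on all of $B$,
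  whatever its shape. The geometry need not be regular or normal, and
  $\bV$ need not be irreducible.
\end{remark}

\subsection{Explicit polynomials and the homogeneous model}\label{2.5}
The supplements to the theorem given in \cite{CGH} can be read off from
\eqref{taylor}. Put $v=f(u_0)$. Evaluating the derivatives by
\eqref{par}, we obtain
\begin{equation}\label{explicit}
  a(\Phi(X))=\sum_{\ell=0}^N\frac{(-1)^\ell}{\ell!}\,
  \pi\big(\rho(X)^\ell v\big).
\end{equation}
Omitting $\pi$ throughout gives the corresponding formula for the
parallel tractor. If $\fg$ is complex and $\rho$ is complex linear,
these are complex polynomials on $\fg_-$.

The right hand side of \eqref{explicit} depends on the geometry only
through $v$. On the homogeneous model $G\to G/P$ the constant vector
fields are the left invariant ones. The equivariant function
$g\mapsto g^{-1}\cdot v$ therefore satisfies \eqref{par}, and it takes
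the value $v$ at the identity. So the normal solution which it defines
on $G/P$ is given, in the normal chart determined by the identity, by
the same polynomials as $\alpha$.

\subsection{A characterisation of polynomiality}\label{2.6}
Tractors entered the proof only through \eqref{key}. This identity is
exactly what the theorem requires.

\begin{proposition}\label{prop:converse}
  Let $\alpha$ be a section of a natural bundle $\cG\times_P\bW$ with
  equivariant function $a$, and let $d\geq 0$ be an integer. The
  following are equivalent.

  (1) $\tilde X^{d+1}a=0$ for all $X\in\fg_-$.

  (2) For every $u_0\in\cG$, the coefficients of $\alpha$ in a normal
  frame are polynomials of degree at most $d$ in the normal
  coordinates.
\end{proposition}

\begin{proof}
  If (1) holds, then so does \eqref{taylor} with $d$ in place of $N$,
  and this gives (2). Conversely, we have
  $\Fl^{\tilde X}_t(u_0)=\Phi(tX)$ for small $t$, so
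  $(\tilde X^{d+1}a)(u_0)$ is the $(d+1)$st derivative of
  $t\mapsto a(\Phi(tX))$ at zero. If (2) holds, this vanishes for all
  $u_0$ and $X$.
\end{proof}

\section{An application}\label{3}

Condition (1) of Proposition \ref{prop:converse} may hold even if
$\alpha$ does not come from a parallel tractor. We illustrate this for
projective structures. Nothing in Section \ref{2} depends on what
follows.

\subsection{Densities on projective manifolds}\label{3.1}
An oriented projective structure in dimension $n\geq 2$ determines a
normal parabolic geometry with $G=SL(n+1,\bR)$, for which $P$ is the
stabiliser of the ray through $e_0=(1,0)\in\bR\oplus\bR^n$. We write
the points of $\bR\oplus\bR^n$ as $y=(y_0,y')$. Elements
$X\in\fg_-=\fg_{-1}\cong\bR^n$ and $Z\in\fg_1\cong\bR^{n*}$ act by
$Xy=(0,y_0X)$ and $Zy=(Z(y'),0)$.

Let $\bV$ be the space of homogeneous polynomials of degree $m\geq 1$
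in $y$, on which $A\in\fg$ acts by $(\rho(A)v)(y)=-dv_y(Ay)$. It is
graded by the degree in $y'$, so $N=m$ and $\bV^1=\{v:v(e_0)=0\}$. The
bundle $\cH_0M$ is the density bundle $\cE(m)$.

We need the following fact, which is part of the construction of the
BGG operators in \cite{CSS,CD}. Any solution $\alpha$ of the first BGG
equation has the form $\Pi(s)$ for a section $s\in\Gamma(\cV M)$ such
that $\nabla s$ has values in the image of the Kostant codifferential
$\partial^*:\Lambda^2T^*M\otimes\cV M\to T^*M\otimes\cV M$. In our case
$\fg_1$ is abelian, and up to a non--zero factor this bundle map is
induced by
\begin{equation}\label{codiff}
  \partial^*(Z\wedge W\otimes v)=Z\otimes\rho(W)v-W\otimes\rho(Z)v
\end{equation}
for $Z,W\in\fg_1$ and $v\in\bV$.

\begin{proposition}\label{prop:proj}
  Let $\alpha\in\Gamma(\cE(m))$ be any solution of the first BGG
  equation. Then the coefficient of $\alpha$ in a normal frame is a
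  polynomial of degree at most $m$ in the normal coordinates.
\end{proposition}

\begin{proof}
  Choose $s$ as above, with equivariant function $f$, and fix
  $X\in\fg_{-1}$. Let $K\subset\bV$ consist of the polynomials which
  vanish on the span of $e_0$ and $(0,X)$. This span contains $e_0$ and
  is mapped into itself by $X$, so $K\subset\bV^1$ and
  $\rho(X)K\subset K$.

  By \eqref{codiff}, each value of $\tilde Xf+\rho(X)f$ is a sum of
  terms $\rho(Y)v$ with $Y=Z(X)W-W(X)Z$. Such a term equals
  $-Y(y')\,\partial v/\partial y_0$, and it lies in $K$ because
  $Y(X)=0$. Hence $\tilde Xf\equiv-\rho(X)f$ modulo $K$. Iterating, we
  get $\tilde X^{m+1}f\equiv(-\rho(X))^{m+1}f=0$ modulo $K$. Since
  $\pi(K)=0$, this shows that $\tilde X^{m+1}(\pi\circ f)=0$, and
  Proposition \ref{prop:converse} applies.
\end{proof}

\subsection{A solution which is not normal}\label{3.2}
A Riemannian metric determines a projective structure, together with a
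nowhere vanishing section of $\cE(2)$ that is parallel for the
Levi--Civita connection $\nabla$. By Section 3 of \cite{CG}, this
section solves the first BGG equation if and only if
$\nabla_{(a}\Ric_{bc)}=0$, and it is a normal solution if and only if
$\nabla_a\Ric_{bc}=0$.

Consider the Heisenberg metric $g=dx^2+dy^2+\eta^2$ on $\bR^3$, where
$\eta=dz-x\,dy$. Its Ricci tensor is $-\frac12g+\eta\otimes\eta$, so
$$
\nabla_a\Ric_{bc}=\eta_b\nabla_a\eta_c+\eta_c\nabla_a\eta_b.
$$
The form $\eta$ is dual to the unit Killing field $\partial_z$ and is
not closed, so $\nabla_a\eta_b$ is skew symmetric and non--zero. Thus
the complete symmetrisation of $\nabla_a\Ric_{bc}$ vanishes, whereas
$\eta^b\nabla_a\Ric_{bc}=\nabla_a\eta_c$ does not. This gives a
solution which is covered by Proposition \ref{prop:proj} but not by
Theorem \ref{thm:main}.

\end{document}
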